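\documentclass[11pt,twoside,reqno]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}
\title{On the intermediate Lie algebras of $G_2$ and $F_4$\\ and two families of Andrews--Gordon identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the characters of the vertex algebras attached to the intermediate Lie algebras of $G_2$ and $F_4$ at every positive integer level $\ell$. Each character is both a positive multisum and a quotient of theta functions, and so is modular. Specializing gives identities of Andrews--Gordon type with moduli built from $3\ell+7$ and $2\ell+13$. The proof degenerates a module for a minimal $W$-algebra.
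\end{abstract}

\section{Introduction}

Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$, roots $R$, root lattice $Q$, Weyl group $W$, Weyl vector $\rho$, and highest root $\theta$. We identify $\h$ with $\h^*$ so that $|\theta|^2=2$. Grade $\g$ by placing the root vector $e_\beta$ in $\g_j$, where $j=(\beta,\theta)/2$. The \emph{intermediate Lie algebra} of $\g$ is the centralizer of $e_\theta$:
\[
\s=\g^\natural\oplus\g_{1/2}\oplus\g_1 .
\]
Here $\g^\natural$ is the centralizer of $e_\theta$ and $e_{-\theta}$. Its Cartan subalgebra is $\h^\natural=\theta^\perp$, and its roots form $R^\natural=R\cap\theta^\perp$.

For an integer $\ell\ge1$, let $V_\ell$ be the vertex subalgebra generated by $\s$ in the simple affine vertex algebra of $\g$ at level $\ell$. Its character $\ch V_\ell$ records a vector of degree $n$ and weight $\beta$ by $q^nx^\beta$. We impose $x^\theta=1$, so that $x^\beta$ depends only on the projection $\beta^\natural$ of $\beta$ to $\h^\natural$. For $\g=\mathfrak{sl}_2$, this character is the sum side of an Andrews--Gordon identity~\cite{And,FS}.

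From now on, $\g$ is one of the following two algebras. The table gives the rank $r$, the lacing number $u$, and the Coxeter and dual Coxeter numbers.
\begin{center}
\begin{tabular}{c|cccccc}
$\g$ & $r$ & $u$ & $h$ & $h^\vee$ & $\g^\natural$ & $\dim\s$\\ \hline
$G_2$ & 2 & 3 & 6 & 4 & $A_1$ & 8\\
$F_4$ & 4 & 2 & 12 & 9 & $C_3$ & 36
\end{tabular}
\end{center}
Number the simple roots along the Dynkin diagram, beginning at the long end. Then $(\alpha_1,\theta)=1$, and $\alpha_2,\dots,\alpha_r$ are the simple roots of $\g^\natural$. Put $u_\beta=2/|\beta|^2$, $\beta^\vee=u_\beta\beta$, $u_i=u_{\alpha_i}$, and $\ell_i=u_i\ell$. We write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, $(q)_n=(q;q)_n$, and $[a_1,\dots,a_m;q]=\prod_i(a_i;q)_\infty(q/a_i;q)_\infty$.

The sum sides run over arrays $N$ of integers whose rows $N^{(i)}_1\ge\dots\ge N^{(i)}_{\ell_i}$ are indexed by $1\le i\le r$. For such an array, set
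\[
\gamma_a=\sum_{i=1}^r N^{(i)}_{\lceil au_i/u\rceil}\alpha_i^\vee,\qquad
B(N)=\frac1{2u}\sum_{a=1}^{u\ell}|\gamma_a|^2,\qquad
\beta(N)=\frac1u\sum_{a=1}^{u\ell}\gamma_a=\sum_{i,a}N^{(i)}_a\alpha_i .
\]
Define
\begin{equation}\label{eq:F}
F_\ell(x;q)=\frac1{(q)_\infty^{r-1}}\sum_{N:\ N^{(1)}_\ell\ge0}
\frac{q^{B(N)}x^{\beta(N)}}{(q)_{N^{(1)}_\ell}\prod_{i=1}^r\prod_{a=1}^{\ell_i-1}(q)_{N^{(i)}_a-N^{(i)}_{a+1}}}.
\end{equation}
Only the first row is required to be nonnegative. For the other side, put
\[
\kappa_0=\frac{h+1}{u},\qquad \kappa=\kappa_0+\ell,\qquad \xi=\rho-\kappa_0\theta,
\]
let $\eps$ be the sign character of $W$, and define, for $\ell\ge0$,
\begin{equation}\label{eq:Theta}
\Theta_\ell(x;q)=\sum_{w\in W}\ \sum_{\gamma\in w\theta-\alpha_1+uQ}\eps(w)\,
q^{\kappa|\gamma|^2/2+(w\xi,\gamma)}\,x^{w\xi+\kappa\gamma}.
\end{equation}
Let $D(x)$ be the sum of the terms with $\gamma=0$. Our results are the following two theorems.

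\begin{thm}\label{thm:main1}
For $\g=G_2$ or $F_4$ and every $\ell\ge1$,
\begin{equation}\label{eq:main1}
\ch V_\ell=F_\ell(x;q)=\frac{\Theta_\ell(x;q)}{\Theta_0(x;q)}
=\frac{\Theta_\ell(x;q)}{D(x)\prod_{n\ge1}\det_{\s}(1-q^nx)} .
\end{equation}
Moreover, if $c=\ell\dim\s/\kappa$ and $q=e^{2\pi i\tau}$, then $q^{-c/24}F_\ell(1;q)$ is a modular function for a congruence subgroup.
\end{thm}

\begin{thm}\label{thm:main2}
Let $p=u\ell+h+1$. Put $p_\beta=p$ for short roots $\beta$ and $p_\beta=up$ for long roots. Specialize $(x^{\alpha_1},\dots,x^{\alpha_r})$ to $(q^{-3},q^2)$ for $G_2$ and to $(q^{-8},q^2,q,q^3)$ for $F_4$. Then
\begin{equation}\label{eq:main2}
F_\ell(x;q^h)=\frac{\prod_{i=1}^r(q^{p_{\alpha_i}};q^{p_{\alpha_i}})_\infty\prod_{\beta>0}\left[q^{u(\rho+\ell\theta,\beta)};q^{p_\beta}\right]}{(q;q)_\infty^{r/2}\,(q^u;q^u)_\infty^{r/2}} .
\end{equation}
\end{thm}

As an example, take $\g=G_2$ and call the two rows $M_1\ge\dots\ge M_\ell\ge M_{\ell+1}=0$ and $N_1\ge\dots\ge N_{3\ell}$. Then $B=\sum_aM_a^2+\sum_aN_a^2-\sum_aM_{\lceil a/3\rceil}N_a$. With $p=3\ell+7$, Theorem~\ref{thm:main2} reads
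\begin{multline*}
\frac1{(q^6;q^6)_\infty}\sum_{M,N}\frac{q^{6B-3\sum_aM_a+2\sum_aN_a}}{\prod_{a=1}^{\ell}(q^6;q^6)_{M_a-M_{a+1}}\prod_{a=1}^{3\ell-1}(q^6;q^6)_{N_a-N_{a+1}}}\\
=\frac{(q^p;q^p)_\infty(q^{3p};q^{3p})_\infty\,[q,q^2,q^3;q^p]\,[q^{p-4},q^{p-1},q^{p+5};q^{3p}]}{(q;q)_\infty(q^3;q^3)_\infty}.
\end{multline*}
For $\ell=1$, both sides begin $1+q^3+q^4+q^5+2q^6+q^7+2q^8+3q^9$. In the same case, $F_1$ and $\Theta_1/\Theta_0$ both begin $1+8q+23q^2$ at $x=1$.

Intermediate Lie algebras fill gaps in the exceptional series; see J.~M.~Landsberg and L.~Manivel~\cite{LM}. K.~Kawasetsu~\cite{Kaw} introduced intermediate vertex subalgebras and proved modularity at level one for the intermediate algebra of $E_8$. K.~Lee, K.~Sun, and H.~Wang~\cite{LSW1,LSW2} studied the whole series, matched its level one characters with those of minimal $W$-algebras, and proposed modular characters at certain higher levels; see also Sun~\cite{Sun}. This leaves the problem of finding the characters for $\ell\ge2$ and deciding whether they are modular. Theorem~\ref{thm:main1} solves it for the two non-simply-laced members of the series, for which we know of no earlier proof at any level $\ell\geq2$.

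Several ideas in the proof come from earlier work. The case of $\mathfrak{sl}_2$ is due to B.~Feigin and E.~Frenkel~\cite{FF} and to Feigin and A.~Stoyanovsky~\cite{FS}, and Stoyanovsky~\cite{Sto} obtained further character formulas by deforming Lie algebras. Placing a $W$-algebra inside an integrable module is the Urod construction of M.~Bershtein, Feigin, and A.~Litvinov~\cite{BFL} and of T.~Arakawa, T.~Creutzig, and Feigin~\cite{ACF}. Our filtration of the $W$-algebra is the affine version of one used for finite $W$-algebras in~\cite{BGK}. Finally, the multisums rest on the quasi-particle bases of M.~Butorac~\cite{Bu} and of Butorac and S.~Ko\v zi\'c~\cite{BK}.

\section{Preliminaries}

For a subalgebra $\mathfrak a\subset\g$, let $\wh{\mathfrak a}=\mathfrak a[t,t^{-1}]\oplus\CC K$. We write $a(n)=a\otimes t^n$ and $a(z)=\sum_na(n)z^{-n-1}$. Our conventions follow~\cite{Kac}. The weight $k\Lambda_0+\beta-n\delta$ has \emph{level} $k$, \emph{charge} $\beta$, and \emph{degree} $n$. For $\gamma$ in the coroot lattice $Q^\vee$, the translation $T_\gamma$ acts by
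\begin{equation}\label{eq:T}
T_\gamma(k\Lambda_0+\beta-n\delta)=k\Lambda_0+(\beta+k\gamma)-\left(n+(\beta,\gamma)+\tfrac k2|\gamma|^2\right)\delta .
\end{equation}
Let $L=L(\ell\Lambda_0)$, with vacuum vector $\vac$, so that $V_\ell=U(\wh\s)\vac$. Every weight $\nu$ of $L$ satisfies $|\nu|^2\le0$ \cite[Proposition~11.4]{Kac}. In terms of charge and degree, this says
\begin{equation}\label{eq:parab}
|\beta|^2\le2\ell n .
\end{equation}
Inequalities between characters are always meant coefficientwise.

\begin{lem}\label{lem:theta}
The series $\Theta_\ell-D$ involves only powers of $q$ with exponent greater than $\ell$. Also, $D$ is nonzero and does not depend on $\ell$.
\end{lem}

\begin{proof}
One computes $|\xi|^2=14/9$ for $G_2$ and $|\xi|^2=39/2$ for $F_4$. In both cases $|\xi|^2<\kappa_0^2/2$. A nonzero $\gamma$ in~\eqref{eq:Theta} lies in $Q^\vee$, so $|\gamma|^2\ge2$. The Cauchy--Schwarz inequality then gives $\kappa_0|\gamma|^2/2+(w\xi,\gamma)>0$, which proves the first claim.

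We have $D=\sum\eps(w)x^{w\xi}$, summed over the nonempty set of $w$ with $w\theta\equiv\alpha_1 \pmod{uQ}$. We show that no two terms cancel. First, $\xi$ is regular. Indeed, if $\kappa_0(\theta,\beta^\vee)$ is an integer, then it is a multiple of $h+1$, whereas $0<|(\rho,\beta^\vee)|<h$. So two different elements $w,w'$ give the same monomial only if $w'=s_\theta w$. Suppose that both lie in our set. Then $(w\theta,\theta)\theta\in uQ$ and $(w\theta,\theta)\equiv1\pmod u$. Hence $\theta\in uQ$, which is false because $\theta/u$ is shorter than every nonzero vector of $Q$.
\end{proof}

\subsection{Principal subspaces}

Let $\n\subset\s$ be the span of the positive root vectors, and let $e_i=e_{\alpha_i}$. In this subsection, characters keep track of the full charge $\beta$ by a symbol $e^\beta$. Define
\[
P_\ell=\sum_{N\ge0}\frac{q^{B(N)}e^{\beta(N)}}{\prod_{i=1}^r\prod_{a=1}^{\ell_i}(q)_{N^{(i)}_a-N^{(i)}_{a+1}}},\qquad N^{(i)}_{\ell_i+1}=0 .
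\]
We use the following result, proved in~\cite{Bu} for $G_2$ and in~\cite{BK} for $F_4$:
\begin{equation}\label{eq:princ}
\text{the subspace }U(\wh\n)\vac\subset L\text{ has character }P_\ell .
\end{equation}
We also need an upper bound that depends only on relations. The argument is that of~\cite{FS} (see also~\cite{AK}), and we include it for completeness.

\begin{lem}\label{lem:upper}
Let $P$ be an $\wh\n$-module, graded by charge and degree. Suppose that $P$ is generated by a vector $\vac$ of charge and degree zero with $\n[t]\vac=0$, and that $e_i(z)^{\ell_i+1}=0$ on $P$ for all $i$. Then $\ch P\le P_\ell$.
\end{lem}

\begin{proof}
Write $a_{ij}=|(\alpha_i^\vee,\alpha_j)|$. Let $\phi$ be a linear form on the part of $P$ of charge $\sum n_i\alpha_i$ and degree $n$. Take variables $z_{i,a}$ for $1\le a\le n_i$, and call $i$ the color of $z_{i,a}$. Put
\[
f=\prod_{i=1}^{r-1}\prod_{a,b}(z_{i,a}-z_{i+1,b})\cdot\phi\Big(\prod_{i,a}e_i(z_{i,a})\,\vac\Big).
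\]
The prefactor cancels all commutators, so the order of the fields does not matter. Hence $f$ is a polynomial, symmetric in each color, and homogeneous of degree $n-\sum n_i+\sum n_in_{i+1}$. It determines $\phi$. It also satisfies two vanishing conditions:
\begin{itemize}
\item[(i)] $f=0$ when $\ell_i+1$ variables of color $i$ coincide;
\item[(ii)] for $|i-j|=1$, $f=0$ when $a_{ij}+1$ variables of color $i$ equal a variable of color $j$.
\end{itemize}
The first is the hypothesis. The second follows from the Serre relation $(\operatorname{ad}e_i)^{a_{ij}+1}e_j=0$, since $(z-w)e_i(z)y(w)$ becomes $[e_i,y](w)$ at $z=w$ for every $y\in\n$.

Let $\pi=(\pi^{(1)},\dots,\pi^{(r)})$, where $\pi^{(i)}$ is a partition of $n_i$. Group the variables into blocks of these sizes, and let $f_\pi$ be the result of equating the variables in each block. Order the tuples $\pi$ lexicographically, and filter the space of all $f$ by the conditions ``$f_{\pi'}=0$ for all $\pi'>\pi$.'' The map $f\mapsto f_\pi$ is injective on the graded piece indexed by $\pi$. By (i), we may assume that all parts of $\pi^{(i)}$ are at most $\ell_i$. Consider two blocks, of sizes $b$ and $b'$, with variables $y$ and $y'$.

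Suppose first that they have the same color and that $b\ge b'$. Release the second block into separate variables $w_1,\dots,w_{b'}$. Setting $w_a=y$ produces a larger tuple, so $f$ vanishes. Since $f$ is symmetric in the $b+1$ variables involved, their first partial derivatives agree on the diagonal, and so these vanish too. Thus $(y-w_a)^2$ is a factor for each $a$, and $(y-y')^{2\min(b,b')}$ divides $f_\pi$.

Now suppose that the blocks have adjacent colors $i$ and $j$. Let $w$ be one variable of the second block, and expand $f$ in the differences $z-w$, where $z$ runs over the first block. By (ii), each monomial omits at most $a_{ij}$ of these differences. After equating the first block, $f$ therefore vanishes to order at least $b-a_{ij}$ at $y=w$. Applying this to every $w$, and then exchanging the two blocks, we see that $(y-y')^{bb'-\min(a_{ij}b',\,a_{ji}b)}$ divides $f_\pi$.

Let $N^{(i)}_a$ be the number of parts of $\pi^{(i)}$ that are at least $a$. After all of the factors above are removed from $f_\pi$, we are left with a polynomial of degree $n-B(N)$ that is symmetric in blocks of equal color and size. These polynomials are counted by the term of $P_\ell$ indexed by $N$.
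\end{proof}

\subsection{Minimal $W$-algebras}\label{sec:W}

Let $\s^-=\g^\natural\oplus\g_{-1/2}\oplus\g_{-1}$ be the centralizer of $e_{-\theta}$. For a $\wh\g$-module $X$ of level $k\ne-h^\vee$, let $C(X)=X\otimes\mathcal F$ be the quantum Drinfeld--Sokolov complex of $e_{-\theta}$ \cite{KRW,KW04}, where $\mathcal F$ is the space of ghosts. Its cohomology $H^\bullet(X)$ is a module for the $W$-algebra $\mathcal W^k$.

The complex is bigraded by $\h^\natural$-weight and by a weight $\Delta$, and the differential preserves both. A vector of $X$ with charge $\beta$ and degree $n$ has $\Delta=n-(\beta,\theta)/2$. On $\mathcal F$ we have $\Delta\ge0$. Write $\ch_\Delta$ for the corresponding character, and write a bar for the substitution $e^{k\Lambda_0+\beta-n\delta}\mapsto q^{n-(\beta,\theta)/2}x^\beta$. We use three known facts.

\begin{itemize}
\item[(W1)] \cite[Theorem~4.1]{KW04}. For $b\in\g$, let $J^{(b)}$ be the current $b$ plus its ghost correction. The algebra $\mathcal W^k$ is strongly generated by classes $W^a$ for $a\in\s^-$, which depend linearly on $a$. For $a\in\g_{-j}$, the class $W^a$ has $\Delta=1+j$. It is represented by $J^{(a)}$ plus normally ordered monomials in the neutral ghosts, the $J^{(b)}$ with $b\in\g_{-j'}$ and $0\le j'<j$, and their derivatives. We choose these classes to respect $\h^\natural$-weights.

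\item[(W2)] \cite{Ar,KRW}. For $X$ in category $\mathcal O$, the cohomology is concentrated in degree zero, and we call it $H(X)$. If $(\lambda,\delta-\theta)\notin\ZZ$, then $H(L(\lambda))$ is irreducible. If $\ch L(\lambda)=\sum_\mu c_\mu\ch M(\mu)$ is the expansion in Verma characters, then $E\cdot\ch_\Delta H(L(\lambda))=\sum_\mu c_\mu\overline{e^{\mu}}$. Here $E$ is an infinite product that depends on neither $\lambda$ nor $k$.

\item[(W3)] \cite{AM,Ar}. Let $k_0=\kappa_0-h^\vee$, which is $-5/3$ for $G_2$ and $-5/2$ for $F_4$. Put $\lambda_0=k_0\Lambda_0$ and $A=L(\lambda_0)$. Then $H(A)=\CC$.
\end{itemize}

The weight $\lambda_0$ is admissible~\cite{KW88}. Its integral real roots are the $\beta+n\delta$ with $\beta$ short or $u\mid n$. In particular, $\delta-\theta$ is not among them. Its integral Weyl group is $\wh W_0=W\ltimes T_{uQ}$. With $\wh\rho=h^\vee\Lambda_0+\rho$, the weight $\lambda_0+\wh\rho$ pairs positively with every positive integral real root, and
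\begin{equation}\label{eq:KW}
\ch A=\sum_{w\in\wh W_0}\eps(w)\ch M\big(w(\lambda_0+\wh\rho)-\wh\rho\big).
\end{equation}

\section{Proofs}

The proof of Theorem~\ref{thm:main1} has four steps:
\begin{itemize}
\item Find defining relations for $V_\ell$, and show that its character is $F_\ell$.
\item Split an irreducible module $L(\lambda)$ off from $A\otimes L$.
\item Filter $H(A\otimes L)$ so that its associated graded is $L$, and show that $H(L(\lambda))$ has character $\Theta_\ell/\Theta_0$ after a change of grading.
\item Filter $H(L(\lambda))$ in two ways, to bound its character both below and above by $F_\ell$.
\end{itemize}
Theorem~\ref{thm:main2} then follows from a Macdonald identity.

\subsection{Proof of Theorem~\ref{thm:main1}}

\begin{proof}
\textbf{Step 1: the sum side.}
Let $\widetilde V$ be the universal affine vertex algebra of $\s$, for the form $\ell(\cdot,\cdot)$, modulo the ideal generated by
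\begin{equation}\label{eq:rel}
e_\beta(-1)^{u_\beta\ell+1}\vac,\qquad \beta\in R^\natural .
\end{equation}
It is an integrable $\wh{\g^\natural}$-module, and it maps onto $V_\ell$. We will prove that
\begin{equation}\label{eq:step1}
\ch\widetilde V=\ch V_\ell=F_\ell .
\end{equation}

First we show that $y=e_1(-1)^{\ell+1}\vac$ vanishes in $\widetilde V$. Consider the copy of $\mathfrak{sl}_2$ generated by $e_2(1)$ and $e_{-\alpha_2}(-1)$, whose coroot acts as $\alpha_2^\vee+u_2\ell$. Since $2\alpha_1+\alpha_2$ is not a root, $e_2(1)y=0$. Since $(\alpha_1,\alpha_2^\vee)=-u_2$, the coroot acts on $y$ by $-u_2<0$. Integrability forces $y=0$. Consequently $e_i(z)^{\ell_i+1}=0$ on $\widetilde V$ for every $i$, and Lemma~\ref{lem:upper} applies to $U(\wh\n)\vac\subset\widetilde V$.

Now let $X$ be either $\widetilde V$ or $V_\ell$, and let $P=U(\wh\n)\vac\subset X$. Let $\gamma_0=\sum_{i\ge2}c_i\alpha_i^\vee$ be the sum of the positive coroots of $\g^\natural$, so that all $c_i>0$. The translation $T_{-\gamma_0}$ lifts to an operator $T$ on $X$ that normalizes $\wh\n$. Put $v_m=T^m\vac$, so that $T^mP=U(\wh\n)v_m$.

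The submodule $X^\natural=U(\wh{\g^\natural})\vac$ is a standard module, and $v_m$ is an extremal vector in it with antidominant charge. So $v_m$ is killed by $t\h^\natural[t]$, and by $e_{-\beta}(n)$ for positive $\beta\in R^\natural$ and $n\ge1$. The Demazure module generated by $v_m$ is therefore contained in $U(\wh\n)v_m$. A reduced word for $T_{-\gamma_0}$ uses every simple reflection, and its powers are reduced. Hence these Demazure modules increase with $m$ and exhaust $X^\natural$. By the PBW theorem, $X=U(\wh\n)X^\natural$. Thus each finite-dimensional weight space of $X$ lies in $T^mP$ for all large $m$, and $\ch X=\lim_m\ch T^mP$.

By~\eqref{eq:T}, applying $T^m$ to a term of $P_\ell$ replaces every $\gamma_a$ by $\gamma_a-m\gamma_0$. After reindexing, the last factor in row $i\ge2$ becomes $1/(q)_{N^{(i)}_{\ell_i}+mc_i}$, which tends to $1/(q)_\infty$. The form $B$ is positive definite, so only finitely many $N$ affect a given power of $q$, and the limit is $F_\ell$. Now~\eqref{eq:princ} gives $\ch V_\ell=F_\ell$, and Lemma~\ref{lem:upper} gives $\ch\widetilde V\le F_\ell$. This proves~\eqref{eq:step1}.

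The reflection $s_\theta$ exchanges $\s$ and $\s^-$ and fixes $\h^\natural$. So~\eqref{eq:step1} also holds for the algebras $V_\ell^-$ and $\widetilde V^-$ defined from $\s^-$.

\medskip\noindent\textbf{Step 2: a direct summand.}
This step is a translation functor argument. Let $\nu=T_\theta(\ell\Lambda_0)=s_{\delta-\theta}(\ell\Lambda_0)$ and $\lambda=\lambda_0+\nu$. We claim that the only solutions of
\begin{equation}\label{eq:link}
w(\lambda_0+\wh\rho)+\nu'=w'(\lambda+\wh\rho),\qquad w,w'\in\wh W_0,\quad \nu'\text{ a weight of }L,
\end{equation}
are $w'=w$, $\nu'=w\nu$. Applying $w'^{-1}$, we may assume that $w'=1$. Then $\nu'=\nu+\eta$, where $\eta=\lambda_0+\wh\rho-w(\lambda_0+\wh\rho)$.

Suppose that $w\ne1$. Then $\eta$ is a nonempty sum of positive integral real roots. None of them is $\delta-\theta$, so $s_{\delta-\theta}$ keeps them positive, and $(\nu,\eta)\ge0$. Also $|\eta|^2\ge0$. If $|\eta|^2=0$, then $\eta$ is a positive multiple of $\delta$, and $(\nu,\eta)>0$. In either case $|\nu'|^2>|\nu|^2=0$, which is impossible for a weight of $L$. This proves the claim.

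At a noncritical level, a module in $\mathcal O$ is the direct sum of its components indexed by the shifted orbits of the integral Weyl groups~\cite{DGK,KK}. Let $Y$ be the component of $A\otimes L$ that belongs to $\lambda$. The weights $w\nu$ have multiplicity one in $L$, so~\eqref{eq:KW} and the claim give
\begin{equation}\label{eq:chY}
\ch Y=\sum_{w\in\wh W_0}\eps(w)\ch M\big(w(\lambda+\wh\rho)-\wh\rho\big).
\end{equation}
The module $M(\lambda_0)\otimes L$ has a filtration by the Verma modules $M(\lambda_0+\nu')$. By the claim with $w=1$, its component belonging to $\lambda$ is $M(\lambda)$. So $Y$ is a quotient of $M(\lambda)$, and it is nonzero by~\eqref{eq:chY}. It is also self-dual, because $A\otimes L$ is. Hence $Y=L(\lambda)$.

Put $k=k_0+\ell$, $H=H(A\otimes L)$, and $M=H(L(\lambda))$. Then $H$ is a vertex algebra with a homomorphism from $\mathcal W^k$. By (W2), $M$ is an irreducible $\mathcal W^k$-submodule of $H$.

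\medskip\noindent\textbf{Step 3: the theta side.}
We have $C(A\otimes L)=C(A)\otimes L$. Say that $c\otimes y$ has \emph{order} $-(\beta,\theta)/2$ if $y\in L$ has charge $\beta$, and filter the complex by increasing order. The differential is that of $C(A)$, plus a term that involves the currents of $\g_{1/2}\oplus\g_1$ on $L$. The latter term lowers the order.

On $C(A)$ we have $\Delta\ge0$. By~\eqref{eq:parab}, the part of $L$ on which $\Delta$ is at most a given bound is finite-dimensional. So the filtration is finite in each eigenspace of $\Delta$. By (W2) and (W3), the first page of its spectral sequence is $H^\bullet(A)\otimes L=L$, which lies in cohomological degree zero. We obtain an isomorphism of bigraded vertex algebras
\begin{equation}\label{eq:gr}
\gr H\cong L .
\end{equation}

We claim that, for $a\in\s^-\cap\g_{-j}$,
\begin{equation}\label{eq:symbol}
W^a\text{ has order }j,\text{ and its image in }\gr H\text{ is }a(-1)\vac .
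\end{equation}
First let $j>0$. A monomial in (W1) whose current factors come from $\g_{-j_1},\dots,\g_{-j_s}$ has order at most $j_1+\dots+j_s$. For $s\le1$, this sum is less than $j$. For $s\ge2$, it is at most $1+j-s<j$, because the monomial has $\Delta=1+j$. So only the summand $a(-1)\vac\in L$ of $J^{(a)}$ has order $j$. Now let $j=0$. Then $W^a$ is $a(-1)\vac$ plus a cocycle of $C(A)$ with $\Delta=1$, and the class of this cocycle is zero by (W3). This proves~\eqref{eq:symbol}.

Next we change the grading. To a vector of level $k'$, weight $\Delta$, and $\h^\natural$-weight $\mu$, assign the monomial
\[
q^{\Delta-(\mu,\alpha_1)+k'}\,x^{\mu-k'\alpha_1},
\]
and call the exponent of $q$ its \emph{new degree}. We regard $H$ as having level $\ell$, and we write $\ch'$ for the resulting character. Because $\alpha_1=\alpha_1^\natural+\theta/2$, equation~\eqref{eq:T} shows that an affine weight $\omega$ receives exactly the degree and projected charge of $T_{-\alpha_1}\omega$.

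The character of $L$ is invariant under $T_{-\alpha_1}$. So~\eqref{eq:gr} shows that the new degrees in $H$ are nonnegative, with finite-dimensional graded pieces. The piece of new degree zero is spanned by a single vector $v$. Its image in $\gr H$ is an extremal vector $v_0\in L$ of weight $T_{\alpha_1}(\ell\Lambda_0)$.

Let $\mathcal N_\ell=\sum_{w\in\wh W_0}\eps(w)e^{w(\lambda+\wh\rho)}$, and let $\mathcal N_0$ be the same sum with $\lambda_0$ in place of $\lambda$. Applying (W2) to~\eqref{eq:KW} and~\eqref{eq:chY}, and using (W3) to eliminate $E$, gives
\[
\overline{\mathcal N_0}\cdot\ch_\Delta M=\overline{\mathcal N_\ell}.
\]
We now pass to the new grading. We have $\lambda+\wh\rho=T_\theta(\kappa\Lambda_0+\xi+c_0\delta)$, where $c_0$ does not depend on $\ell$. For $\gamma'\in uQ$ and $w\in W$,
\[
T_{-\alpha_1}\,T_{\gamma'}w\,T_\theta=T_\gamma w,\qquad\text{where }\gamma=w\theta-\alpha_1+\gamma'.
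\]
By~\eqref{eq:T}, the series $\mathcal N_\ell$ therefore becomes $q^{-c_0}\Theta_\ell$. Hence
\begin{equation}\label{eq:step3}
\Theta_0\cdot\ch'M=\Theta_\ell .
\end{equation}
Lemma~\ref{lem:theta} now shows that $\ch'M$ has constant term $1$. Thus $v\in M$, and $M$ is generated by $v$ because it is irreducible.

\medskip\noindent\textbf{Step 4: the two bounds.}
Let $\varphi$ be the automorphism of $\wh\g$ given by
\[
\varphi(e_\beta(n))=e_\beta\big(n-(\beta,\alpha_1)\big),\qquad
\varphi(a(n))=a(n)-\delta_{n,0}(a,\alpha_1)K\quad(a\in\h).
\]
It preserves $\wh{\s^-}$, and $\varphi(a(n))$ changes the new degree by $-n$. When $\wh\g$ acts on $L$ through $\varphi$, the vector $v_0$ is a vacuum vector. So $U(\wh{\s^-})v_0$, with the new grading, has the character of $V^-_\ell$.

Give $M$ the filtration induced from $H$. Then $\gr M$ is a subspace of $L$ that contains $v_0$. It is stable under $\wh{\s^-}$ by~\eqref{eq:symbol}. Step 1 gives the lower bound
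\begin{equation}\label{eq:lower}
\ch'M\ge\ch V_\ell^-=F_\ell .
\end{equation}

For the upper bound we use a second filtration. For homogeneous $a\in\s^-$, define $j(a)$ by $a\in\g_{-j(a)}$. Let $M_j$ be spanned by the vectors $W^{a_1}_{(n_1)}\cdots W^{a_s}_{(n_s)}v$ with $\sum j(a_i)\le j$, and let $\overline M$ be the associated graded space.

For $i\ge0$, the product $W^a_{(i)}W^b$ has $\Delta=j(a)+j(b)+1-i$. Expand it in normally ordered monomials in the generators and their derivatives. A monomial with $s$ factors, whose values of $j$ add up to $J$, has $\Delta\ge J+s$. So $J<j(a)+j(b)$, except for a single generator when $i=0$ and a scalar when $i=1$. By~\eqref{eq:gr} and~\eqref{eq:symbol}, these exceptional terms are $W^{[a,b]}$ and $\ell(a,b)$. The commutator formula now shows that $a(n)\mapsto W^a_{(n)}$ makes $\overline M$ a restricted $\wh{\s^-}$-module of level $\ell$, generated by $v$.

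For $a,b\in\g^\natural$ there are no lower terms, so $H$ itself is a $\wh{\g^\natural}$-module of level $\ell$. By~\eqref{eq:parab} and~\eqref{eq:gr}, each $e_\beta(n)$ with $\beta\in R^\natural$ acts locally nilpotently on $H$. Applying $\mathfrak{sl}_2$ theory to the vacuum of $H$, we find that the vectors~\eqref{eq:rel} vanish in $H$. Therefore $e_\beta(z)^{u_\beta\ell+1}=0$ on $H$, and so also on $\overline M$. These relations are unchanged by $\varphi$. Thus $\overline M$, with $\wh{\s^-}$ acting through $\varphi$, is a $\widetilde V^-$-module.

It remains to check that $v$ is a vacuum vector for this action. For $n>0$, the operator $\varphi(a(n))$ kills $v$ because $H$ has no negative new degrees. For $n=0$, the corresponding operator on $H$ multiplies $v$ by a scalar. If $j(a)>0$, the result lies in $M_0$, and so is zero in $M_{j(a)}/M_{<j(a)}$. If $j(a)=0$, the scalar is the one by which $\varphi(a(0))$ acts on $v_0$, which is zero.

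So $\overline M$ is a quotient of $\widetilde V^-$, and $\ch'M\le F_\ell$ by Step 1. Together with~\eqref{eq:lower} and~\eqref{eq:step3}, this proves that $\ch V_\ell=F_\ell=\Theta_\ell/\Theta_0$.

\medskip\noindent\textbf{The denominator and modularity.}
The module $L$ agrees with the universal vacuum module in degrees at most $\ell$. By the PBW theorem, $\ch V_\ell$ therefore tends to $\prod_{n\ge1}\det_\s(1-q^nx)^{-1}$ as $\ell\to\infty$. By Lemma~\ref{lem:theta}, $\Theta_\ell$ tends to $D$. This gives the last equality in~\eqref{eq:main1}.

Finally, put $x^\beta=e^{2\pi i(\beta,y)}$ with $y\in\h^\natural$, and let $\vartheta_\ell(y,\tau)=q^{|\xi|^2/2\kappa}\Theta_\ell$. This is a finite signed sum of theta functions of rational cosets of a lattice of rank $r$. So $\vartheta_\ell$ and $\vartheta_0$ are holomorphic Jacobi forms of weight $r/2$ for a common congruence subgroup. In both cases $12|\xi|^2=\kappa_0\dim\s$, and hence
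\[
\vartheta_\ell=\vartheta_0\cdot q^{-c/24}\ch V_\ell .
\]
The last factor is holomorphic in $(y,\tau)$, since $\ch V_\ell\le\ch L$. Restrict $y$ to a generic rational line through the origin, and let $m$ be the order of vanishing of $\vartheta_0$ at $y=0$. Then $\vartheta_\ell$ vanishes to order at least $m$. So the $m$th Taylor coefficients of $\vartheta_\ell$ and $\vartheta_0$ are modular forms of weight $r/2+m$. Their quotient is $q^{-c/24}F_\ell(1;q)$, which is therefore a modular function.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}

\begin{proof}
We use the Macdonald identities of types $D_4^{(3)}$ and $E_6^{(2)}$ \cite{Mac,Kac}. With $\eta=w\rho+h\gamma$, they state that
\begin{equation}\label{eq:mac}
\sum_{w\in W,\ \gamma\in Q}\eps(w)\,Z^{(|\eta|^2-|\rho|^2)/2h}e^{\eta-\rho}
=\prod_{i=1}^r(Z^{1/u_i};Z^{1/u_i})_\infty\prod_{\beta>0}\left[e^{-\beta};Z^{1/u_\beta}\right].
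\end{equation}

Let $\beta_0=\alpha_1+3\alpha_2$ for $G_2$. For $F_4$, use the standard coordinates, in which $\theta=(1,1,0,0)$ and $\rho=\frac12(11,5,3,1)$, and let $\beta_0=(1,0,0,1)$. In both cases $\beta_0$ is a long root with $(\beta_0,\theta)=1$ and $(\beta_0,\rho)=h/u$. So $z_0=\theta-(u/h)\rho$ is orthogonal to $\beta_0$. The group $W$ is transitive on pairs of long roots with inner product $1$. Choose $w_1\in W$ with $w_1\beta_0=\theta$ and $w_1\theta=\alpha_1$. Then $z=w_1z_0$ lies in $\h^\natural$, and we may specialize $x^\beta=q^{(\beta,z)}$.

In~\eqref{eq:Theta}, replace $w$ by $w_1w$ and $\gamma$ by $w_1\gamma$. Now $\gamma$ runs over $w\theta-\theta+uQ$, so
\[
w^{-1}(\gamma+z_0)=\theta-\frac uh\,\eta,\qquad \eta\in w^{-1}\rho+hQ .
\]
Since $\kappa\theta+\xi=\rho+\ell\theta$ and $u\kappa=p$, the exponent of $q$ becomes
\begin{align*}
\frac\kappa2|\gamma|^2+(w\xi,\gamma)+(w\xi+\kappa\gamma,z_0)
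&=\frac\kappa2\left(|\gamma+z_0|^2-|z_0|^2\right)+(w\xi,\gamma+z_0)\\
&=(\xi,z_0)+\frac1h\left(up\,\frac{|\eta|^2-|\rho|^2}{2h}-u(\rho+\ell\theta,\eta-\rho)\right).
\end{align*}
Replace $q$ by $q^h$, and apply~\eqref{eq:mac} with $Z=q^{up}$ and $e^{-\beta}=q^{u(\rho+\ell\theta,\beta)}$. We find that $\Theta_\ell$ specializes to $\eps(w_1)q^{h(\xi,z_0)}\Pi_\ell$, where $\Pi_\ell$ is the numerator in~\eqref{eq:main2}. The prefactor does not depend on $\ell$. So, by Theorem~\ref{thm:main1}, $F_\ell$ specializes to $\Pi_\ell/\Pi_0$.

To evaluate $\Pi_0$, we list the numbers $(\rho,\beta^\vee)$ for $\beta>0$:
\begin{center}
\begin{tabular}{c|cc}
 & short roots & long roots\\ \hline
$G_2$ & $1,4,5$ & $1,2,3$\\
$F_4$ & $1,1,2,3,4,5,5,6,7,9,10,11$ & $1,1,2,2,3,3,4,4,5,6,7,8$
\end{tabular}
\end{center}
Each list, together with its complements to $h+1$, covers $1,\dots,h$ exactly $r/2$ times. Hence $\Pi_0=(q;q)_\infty^{r/2}(q^u;q^u)_\infty^{r/2}$.

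It remains to identify the specialization. The character $\ch V_\ell$ is invariant under the Weyl group of $\g^\natural$, so we may replace $z$ by its dominant conjugate. For $G_2$ we have $|z|^2=1/6$, and so $h(z,\alpha_2)=2$. For $F_4$ we have $hz_0=(1,7,-3,-1)$. Its positive values on the roots orthogonal to $\beta_0$ are $10,4,2$ on long roots and $7,6,4,3,3,1$ on short roots. So $hz$ takes the values $2,1,3$ on $\alpha_2,\alpha_3,\alpha_4$. The condition $(z,\theta)=0$ then gives $h(z,\alpha_1)=-3$ for $G_2$ and $h(z,\alpha_1)=-8$ for $F_4$, as required.
\end{proof}

\section{Discussion}

The proof gives more than the character formula. Step 1 shows that~\eqref{eq:rel} is a complete set of defining relations for $V_\ell$. Step 4 shows that $V_\ell$ is the associated graded of an irreducible module for the minimal $W$-algebra at level $\ell-5/3$ or $\ell-5/2$, once that module is twisted by spectral flow. So the link with minimal $W$-algebras found at level one in~\cite{LSW2} holds at every level for these two algebras.

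We have treated only the vacuum modules, and only $G_2$ and $F_4$. For $D_4$, $E_6$, $E_7$, and $E_8$, the level at which the minimal $W$-algebra is trivial is not admissible. Formula~\eqref{eq:KW} is then unavailable, and we make no claim about those cases.

The classical Andrews--Gordon identities come with companions, obtained by adding linear terms to the quadratic form. It would be interesting to find the companions of~\eqref{eq:main2}, presumably by starting from other standard modules. It would also be interesting to read the sum sides as generating functions for colored partitions with difference conditions.

\end{document}
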